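\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newlist{Cases}{enumerate}{1}
\setlist[Cases,1]{label={\sc Case {\rm \arabic*}},wide,labelwidth=!,labelindent=0pt}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\X}{\mathbb X}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathrm C}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cfs}[2]{#1\{#2\}}
\newcommand{\pfs}[2]{#1\langle #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

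\title{A short proof of regularity and the Bachmann property for the Bachmann-Howard ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hardy functions of an ordinal notation system are well behaved when its fundamental sequences form a regular Bachmann system.
The main theorem of Fern\'andez-Duque and Weiermann asserts this for Buchholz's fundamental sequences below the Bachmann-Howard ordinal, both for the $\vt$ function and for its variant $\sigma$.

We give a short, self-contained proof, based on the observation that a member of such a sequence is the least ordinal, above a fixed bound, whose preimage under the collapsing function lies in a given interval.
The theorem as printed needs two small corrections, one to the starting value of an iteration and one to a norm inequality.
We show by counterexamples that both failures are real, and prove the corrected theorem in full.
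\end{abstract}

\section{Introduction}

To turn a proof-theoretic ordinal into a hierarchy of number-theoretic functions, one must choose a sequence $(\cfs\la n)_{n<\om}$ approximating each limit $\la$ below it.
Two conditions make such a choice useful.
The {\em Bachmann property} \cite{Bachmann,Schmidt} says that the sequences are nested, and {\em regularity} says that $\cfs\la n$ bounds those ordinals below $\la$ which have notations of size at most $n$.
Buchholz, Cichon and Weiermann \cite{BCW} developed the theory of Hardy hierarchies from conditions of this kind.

The Bachmann-Howard ordinal can be represented using Rathjen's $\vt$ function \cite{RW}, for which Buchholz \cite{BuchholzOrd} defined fundamental sequences.
The main theorem of Fern\'andez-Duque and Weiermann \cite{FW} states that these form a regular Cantorian Bachmann system, and that the analogous sequences for a slower function $\sigma$ form a regular Bachmann system.
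Their argument first establishes convergence and a detailed translation between $\vt$ and $\sigma$.
It then treats the Bachmann property and regularity by lexicographic inductions on five and four parameters, with cases nested four and five deep.
Wilken \cite{Wilken} proves the Bachmann property for much stronger $\vt$-systems by his method of localization.
These two works are the closest to ours.

Our proof is organized around the {\em level} of an ordinal, by which we mean its preimage under the collapsing function.
In the main case, $\cfs\la n$ turns out to be the least ordinal above a certain bound whose level lies in a certain interval (Lemma~\ref{lemLeast}).
To prove $\cfs\la n\leq\cfs\eta 1$, it is then enough to check that $\cfs\eta1$ is one of the ordinals over which this minimum is taken.
The Bachmann property and regularity each take one short induction on a single ordinal, and convergence follows from regularity.
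We need neither localizations nor fundamental sequences of length $\om$ for uncountable ordinals, and we never compare the sequences for $\vt$ with those for $\sigma$.

The theorem of \cite{FW} is not literally true as printed, for two reasons.
\begin{enumerate}
\item One clause of the definition iterates a function from a starting value which may be $0$.
This violates the Bachmann property for both $\vt$ and $\sigma$ (Example~\ref{exBach}).
We start from $1$ in that situation and leave every other clause alone.
This is in line with Bachmann's own sequences \cite[\S3]{Bachmann}, which never substitute $0$ for a coefficient.
\item For the norm of \cite{FW}, one of the Cantorian inequalities fails by the additive constant $2$ (Example~\ref{exNorm}).
We prove it with that constant.
We also prove all the conditions verbatim for the smaller norm which counts only the occurrences of $\vt$.
\end{enumerate}
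The result is Theorem~\ref{thmMain}.
The other assertions of the printed theorem hold for the unamended sequences too (Proposition~\ref{propPrinted}).

Sections~\ref{secOrd}--\ref{secBS} contain background on ordinals, theta functions and Bachmann systems.
Section~\ref{secFS} defines the fundamental sequences and describes them through levels.
Section~\ref{secBach} proves the Bachmann property, and Section~\ref{secReg} proves regularity with respect to any rank function.
Section~\ref{secCompare} shows that $\vt$ and $\sigma$ reach the same ordinal and constructs a rank for $\sigma$.
Section~\ref{secNorms} relates ranks to the lengths of arbitrary terms and concludes the proof.
Only elementary ordinal arithmetic is presupposed; no result of the cited works is used without proof.

\section{Ordinals below $\ve_{\Om+1}$}\label{secOrd}

Let $\Pp$ be the class of {\em principal} numbers $\om^\xi$.
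Every ordinal is uniquely a finite, weakly decreasing sum of principal numbers, called its {\em summands.}
A sum $\ga+\de$ is in {\em Cantor normal form} if its summands are those of $\ga$ followed by those of $\de$.
We write $\ga\mid\xi$ if $\xi=\ga\xi'$ for some $\xi'$.

Let $\Om$ be the first uncountable ordinal, $\Om_0=1$ and $\Om_{n+1}=\Om^{\Om_n}$, so that $\ve_{\Om+1}=\sup_n\Om_n$.
All ordinals considered lie below $\ve_{\Om+1}$.
Each $\xi>0$ has a unique {\em $\Om$-normal form} $\Om^eb+\de$ with $0<b<\Om$ and $\de<\Om^e$, and here $e<\xi$.
The set of {\em coefficients} is given by $\C(0)=\{0\}$ and $\C(\xi)=\C(e)\cup\{b\}\cup\C(\de)$, and we put $\xi^*=\max\C(\xi)$.
Note that $0\in\C(\xi)$ and $\xi^*\leq(\xi+1)^*\leq\xi^*+1$ for all $\xi$, and that $\xi^*=\xi$ for countable $\xi$.
If $\Om^e\mid\ga$ and $\de<\Om^e$, then $\C(\ga+\de)=\C(\ga)\cup\C(\de)$.

\begin{definition}
According to its last term in base $\Om$, a limit $\al$ has exactly one of the following forms.
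We define $\tau(\al)$, and $\al[\theta]$ for $\theta\leq\tau(\al)$, accordingly.
\begin{enumerate}[label=(\Roman*)]
\item $\al=\ga+\Om^e\tau$, where $\tau\leq\Om$ is a limit and $\Om^{e+1}\mid\ga$.
Then $\tau(\al)=\tau$ and $\al[\theta]=\ga+\Om^e\theta$.
\item $\al=\ga+\Om^e$, where $e$ is a limit and $\Om^e\mid\ga$.
Then $\tau(\al)=\tau(e)$ and $\al[\theta]=\ga+\Om^{e[\theta]}$.
\end{enumerate}
\end{definition}

This regroups the clauses of \cite[Section 2]{FW}.
The next lemma is largely due to Buchholz \cite{BuchholzOrd}; see also \cite{FW}.

\begin{lemma}\label{lemOm}
Let $\al$ be a limit, $\tau=\tau(\al)$ and $\theta<\tau$.
\begin{enumerate}
\item\label{itNormal} The map $\al[\cdot]$ is strictly increasing and continuous, and $\al[\tau]=\al$.
\item\label{itStarTheta} $\al[\theta]^*\leq\max\{\al[1]^*,\theta\}$, with equality if $\theta>0$.
\item\label{itStar} $\al[1]^*\leq\al^*$, and $\tau\leq\al^*$ if $\tau<\Om$. Moreover, $\al^*\leq\al[1]^*+1$ or $\al^*=\tau$.
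\item\label{itCoeff} If $\al[\theta]\leq\zeta<\al[\theta+1]$, then $\theta\in\C(\zeta)$ and $\al[\theta]^*\leq\zeta^*$.
\item\label{itMult} Suppose that $\Om\mid\al$ and $\tau<\Om$. Then $\Om\mid\al[\theta]$ if $\theta>0$, and $\al[0]$ is a multiple of $\Om$ or the successor of one.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\al$, applying the hypothesis to $e$ in form (II).
Item~\ref{itNormal} is immediate.
So is item~\ref{itMult}, since there $e>0$ in form (I), while in form (II) we have $e[\theta]>0$ for $\theta>0$.
Item~\ref{itStarTheta} follows from
\[
\al[\theta]^*=\begin{cases}
\ga^*&\text{in form (I) with $\theta=0$,}\\
\max\{\ga^*,e^*,\theta\}&\text{in form (I) with $\theta>0$,}\\
\max\{\ga^*,e[\theta]^*,1\}&\text{in form (II).}
\end{cases}
\]

For item~\ref{itStar}, in form (I) with $\tau<\Om$ we have $\al^*=\max\{\al[1]^*,\tau\}$.
Otherwise $\al=\ga+\Om^f$ with $\Om^f\mid\ga$, where $f=e+1$ in form (I) and $f=e$ in form (II).
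Then $\max\{\ga^*,f^*,1\}\leq\al^*\leq\max\{\ga^*+1,f^*\}$.
Compare this with the displayed value of $\al[1]^*$, using $e^*\leq f^*\leq e^*+1$ in form (I) and the induction hypothesis in form (II).

For item~\ref{itCoeff}, in form (I) we have $\zeta=\ga+\Om^e\theta+\de$ with $\de<\Om^e$, and the claim is clear.
In form (II) we have $\zeta=\ga+\Om^fb+\de$, where $\Om^fb+\de$ is in $\Om$-normal form and $e[\theta]\leq f<e[\theta+1]$.
By induction, $\theta\in\C(f)$ and $e[\theta]^*\leq f^*$, which suffices.
\end{proof}

The following is a version of Bachmann's nesting conditions \cite[\S3]{Bachmann}.

\begin{lemma}\label{lemNest}
Let $\al,\be$ be limits, $\theta<\tau(\al)$ and $\al[\theta]<\be<\al$.
Then either $\al[\theta]\leq\be[1]$, or $\theta<\tau(\be)<\tau(\al)$ and $\be[\cdot]$ is a restriction of $\al[\cdot]$.
\end{lemma}

\begin{proof}
By definition, $\be[1]\geq\ga'$ whenever $\be=\ga'+\de'$ with $\Om^f\mid\ga'$ and $0<\de'\leq\Om^f$ for some $f$.
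With this in mind we use induction on $\al$.

In form (I), write $\be=\ga+\Om^e\rho+\de$ with $\theta\leq\rho<\tau(\al)$ and $\de<\Om^e$.
If $\de>0$, then $\be[1]\geq\ga+\Om^e\rho\geq\al[\theta]$.
If $\de=0$, then $\rho>\theta$.
A successor $\rho$ gives $\be[1]\geq\ga+\Om^e(\rho-1)\geq\al[\theta]$, and a limit $\rho$ gives the second alternative.

In form (II), write $\be=\ga+\Om^fb+\de$, where $\Om^fb+\de$ is in $\Om$-normal form and $e[\theta]\leq f<e$.
If $\de>0$ or $b>1$, then $\be[1]\geq\ga+\Om^f\geq\al[\theta]$.
Otherwise $\be=\ga+\Om^f$ and $f>e[\theta]$.
If $f$ is a successor, then $\be[1]=\ga+\Om^{f-1}\geq\al[\theta]$.
If $f$ is a limit, apply the induction hypothesis to $e[\theta]<f<e$.
\end{proof}

\section{Theta functions and levels}\label{secTheta}

Let $\X$ be either $\Pp$ or the class of all nonzero ordinals.
Following \cite{BuchholzSurvey,FW}, call $\theta\in\X$ a {\em candidate} for $\xi$ if $\theta>\xi^*$ and $\Theta(\zeta)<\theta$ for all $\zeta<\xi$ with $\zeta^*<\theta$, and recursively let $\Theta(\xi)$ be the least candidate.
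A countable candidate is obtained by closing off in $\om$ steps, since only countably many $\zeta$ have $\zeta^*$ below a given countable ordinal.
The function $\Theta$ is denoted $\vt$ for the first choice of $\X$ and $\sigma$ for the second.
By definition, $\xi^*<\Theta(\xi)$ and
\begin{equation}\label{eqComp}
\zeta<\xi\ \text{ and }\ \zeta^*<\Theta(\xi)\quad\Longrightarrow\quad\Theta(\zeta)<\Theta(\xi).
\end{equation}
Hence $\Theta$ is injective, and exchanging the roles of $\zeta$ and $\xi$ gives
\begin{equation}\label{eqDown}
\zeta>\xi\ \text{ and }\ \Theta(\zeta)<\Theta(\xi)\quad\Longrightarrow\quad\Theta(\zeta)\leq\xi^*.
\end{equation}
Put $\Lambda=\Theta(\ve_{\Om+1}):=\sup_n\Theta(\Om_n)$.
By \eqref{eqComp}, the sequence $\Theta(\Om_n)$ is strictly increasing, and $\zeta^*<\Lambda$ implies $\Theta(\zeta)<\Lambda$.
If $\eta=\Theta(\zeta)$, we call $\ell(\eta):=\zeta$ the {\em level} of $\eta$.

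\begin{lemma}\label{lemLevel}
Every $\eta\in\X\cap\Lambda$ has a level.
It is the least $\zeta$ with $\zeta^*<\eta$ which is not the level of an ordinal below $\eta$.
\end{lemma}

\begin{proof}
There is $\zeta$ with $\zeta^*<\eta\leq\Theta(\zeta)$: take $0$ if $\eta=1$, and a large $\Om_n$ otherwise.
For the least such $\zeta$, the ordinal $\eta$ is a candidate, so $\Theta(\zeta)=\eta$.
\end{proof}

\begin{lemma}\label{lemSmall}
For $b<\Om$ we have $\sigma(b)=b+1$ and $\om^b\leq\vt(b)\leq\om^{b+1}$, with $\vt(b)=\om^b$ if $b$ is finite.
For $\xi\geq\Om$, $\sigma(\xi)$ is a limit and $\vt(\xi)$ is an $\ve$-number.
\end{lemma}

\begin{proof}
By induction on $b$, the stated upper bounds are candidates.
The lower bounds hold because $\Theta$ is strictly increasing on $\Om$ and takes values in $\X$.
If $\xi\geq\Om$, then $\Theta(\xi)>1$ and $\Theta(b)<\Theta(\xi)$ for all $b<\Theta(\xi)$, which gives the last sentence.
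\end{proof}

\section{Regular Bachmann systems}\label{secBS}

We use the notions of \cite{BCW} in the form given in \cite[Section 5]{FW}.
A {\em norm} is a function $\|\cdot\|\colon\Lambda\to\mathbb N$ which takes each value finitely often.

\begin{definition}\label{defBS}
A map $\cfs\cdot\cdot\colon\Lambda\times\mathbb N\to\Lambda$ and a norm $\|\cdot\|$ form a {\em regular Bachmann system} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\cfs0n=0$, $\cfs{(\eta+1)}n=\eta$, and for limit $\la$ the sequence $(\cfs\la n)_{n<\om}$ is strictly increasing with supremum $\la$.
\item\label{B2} If $n>0$ and $\cfs\la n<\eta<\la$, then $\cfs\la n\leq\cfs\eta1$.
\item\label{B3} If $\eta<\la$, then $\eta\leq\cfs\la{\|\eta\|}$.
\end{enumerate}
The system is {\em Cantorian} if, in addition, for some primitive recursive $h$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\cfs{(\ga+\de)}n=\ga+\cfs\de n$ if $\ga+\de$ is in Cantor normal form and $\de>0$.
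\item\label{C2} $\cfs{\om^{m+1}}n=\om^m\cdot n$ for $m,n<\om$.
\item\label{C3} If $\al_1\geq\dots\geq\al_k$ and $a=\max\{k,\|\al_1\|,\dots,\|\al_k\|\}$, then
\[a\leq\|\om^{\al_1}+\dots+\om^{\al_k}\|\leq h(a).\]
\item\label{C4} $m<\|\om^m\|\leq h(m)$ for $m<\om$.
\end{enumerate}
\end{definition}

\section{Buchholz's fundamental sequences}\label{secFS}

Let ${\rm FIX}$ be the set of limits $\xi$ such that $\xi[1]^*<\xi^*=\tau(\xi)=\Theta(\zeta)$ for some $\zeta>\xi$.
To each $\la=\Theta(\xi)<\Lambda$ we attach two ordinals, which are written $\Theta^*(\xi)$ and $\check\xi$ in \cite{FW}:
\[
p_\la=\begin{cases}
\Theta(\xi-1)&\text{if $\xi$ is a successor,}\\
\tau(\xi)&\text{if $\xi\in{\rm FIX}$,}\\
0&\text{otherwise,}
\end{cases}
\qquad
\al_\la=\begin{cases}
\xi^-&\text{if $p_\la>0$,}\\
\xi&\text{if $p_\la=0$.}
\end{cases}
\]
Here $\xi^-$ is the largest multiple of $\Om$ not exceeding $\xi$.
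For $\la\notin\X$ we put $p_\la=\al_\la=0$.
We drop the subscript when it is $\la$.

Call $\la$ {\em critical} if $\al>0$.
In this case $\al$ is a limit and $\al^*\leq\xi^*<\la$.
For $\vt$, a critical ordinal is principal and above $1$, hence a limit.
For $\sigma$, Lemma~\ref{lemSmall} shows that every limit below $\Lambda$ has uncountable level, and so belongs to ${\rm FIX}$.
Thus for $\sigma$ the critical ordinals are exactly the limits.

We first determine what $p$ is in terms of levels; compare \cite[Section 4]{FW} and \cite[Section 2.3]{Wilken}.

\begin{lemma}\label{lemGap}
If $p>0$, then $p$ is the largest element of $\X\cap\la$ whose level is at least $\al$.
Moreover $\al^*\leq p$, and $\al[1]^*<p$ if $\la$ is critical.
\end{lemma}

\begin{proof}
Let $\la=\Theta(\xi)$.
If $\xi=\al+b+1$, then $p=\Theta(\al+b)<\la$ by \eqref{eqComp}, and $\al^*\leq(\al+b)^*<p$.
If $\xi\in{\rm FIX}$, then $p=\xi^*<\la$ and $\ell(p)>\xi$; here either $\xi=\al$ and $\al[1]^*<p$, or $\xi=\al+p$ and $\al^*\leq\xi[1]^*<p$.
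In all cases $\ell(p)\geq\al$ and $\xi^*\leq p$, and the last sentence of the lemma holds.

Now let $\Theta(\zeta)<\la$ with $\zeta\geq\al$.
If $\zeta>\xi$, then $\Theta(\zeta)\leq\xi^*\leq p$ by \eqref{eqDown}.
If $\al\leq\zeta<\xi$, then the descriptions above give $\zeta\leq\ell(p)$ and $\zeta^*<p$, so $\Theta(\zeta)\leq p$ by \eqref{eqComp}.
\end{proof}

For critical $\la$, put $\tau=\tau(\al)$ and
\[
(\kappa,q)=\begin{cases}(\tau,p)&\text{if $\tau<\Om$,}\\(\la,0)&\text{if $\tau=\Om$,}\end{cases}
\qquad
F(\theta)=\Theta(\al[\theta]+q)\quad\text{for $\theta<\kappa$.}
\]
If $\tau<\Om$ then $\tau\leq\al^*<\la$, so that $\kappa=\min\{\tau,\la\}$ in both cases.
The second item of the next lemma is the heart of our proof.

\begin{lemma}\label{lemLeast}
Let $\la$ be critical.
\begin{enumerate}
\item\label{itF} $F$ is a strictly increasing map from $\kappa$ to $\la$, and $F(\theta)>\max\{\al[1]^*,\theta,q\}$ for $\theta>0$.
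\item\label{itLeast} For $0<\theta<\kappa$,
\[F(\theta)=\min\{\eta\in\X\cap\Lambda:\ \eta>q\ \text{ and }\ \al[\theta]\leq\ell(\eta)<\al\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_\theta=\al[\theta]+q$.
We have $\xi_\theta<\al[\theta+1]$ and
\[\xi_\theta^*\leq\max\{\al[1]^*,\theta,q\},\quad\text{with equality if $\theta>0$.}\]
For $q=0$ this is Lemma~\ref{lemOm}(\ref{itNormal},\ref{itStarTheta}).
For $q>0$ use also Lemma~\ref{lemOm}(\ref{itMult}), noting that $\Om\mid\al$ and that $q\geq\al^*\geq\tau$ is infinite.
Thus $\xi_\theta$ increases strictly below $\al$, while $\xi_\theta^*$ increases weakly below $\la$.
By \eqref{eqComp} we obtain item~\ref{itF}, and we see that $F(\theta)$ belongs to the set in item~\ref{itLeast}.

Let $\eta=\Theta(\zeta)$ be any member of that set.
By Lemma~\ref{lemOm}(\ref{itNormal},\ref{itStarTheta},\ref{itCoeff}) we have $\al[\theta]^*\leq\zeta^*<\eta$, and therefore $\xi_\theta^*<\eta$.
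So $F(\theta)\leq\eta$ follows from \eqref{eqComp}, provided that $\xi_\theta\leq\zeta$.
If this failed, we would have $\zeta=\al[\theta]+r$ with $r<q=p$.
Lemma~\ref{lemGap} would then give $\zeta^*=\max\{\al[1]^*,\theta,r\}<q$ and $\zeta<\al\leq\ell(q)$.
Hence $\eta<q$ by \eqref{eqComp}, a contradiction.
\end{proof}

\begin{definition}\label{defFS}
Put $\cfs0n=0$ and $\cfs{(\eta+1)}n=\eta$.
For a limit $\la<\Lambda$, define $\cfs\la n$ recursively as follows.
\begin{enumerate}[label=(\alph*)]
\item\label{Da} If $\la\notin\X$, write $\la=\ga+\de$ in Cantor normal form with $\de$ principal, and put $\cfs\la n=\ga+\cfs\de n$.
\item\label{Db} If $\la\in\X$ is not critical, put $\cfs\la n=p\cdot n$.
\item\label{Dc} If $\la$ is critical and $\tau<\Om$, put $\cfs\la n=F(\cfs\tau n)$.
\item\label{Dd} If $\la$ is critical and $\tau=\Om$, put $\cfs\la0=\max\{1,p\}$ and $\cfs\la{n+1}=F(\cfs\la n)$.
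\end{enumerate}
\end{definition}

Clauses \ref{Da} and \ref{Db} occur only for $\vt$, where they give \ref{C1} and \ref{C2} at once.
In \ref{Db} we have $p>0$ and $\al=0$, so $\la=p\cdot\om$ by Lemma~\ref{lemGap}.
By induction and Lemma~\ref{lemLeast}(\ref{itF}), the sequence of every limit $\la$ is strictly increasing and stays below $\la$.
For critical $\la$ and $n>0$, we can summarize the definition as
\begin{equation}\label{eqTheta}
\cfs\la n=F(\theta_n),\qquad\text{where}\quad
\theta_n=\begin{cases}\cfs\kappa n&\text{in \ref{Dc},}\\ \cfs\kappa{n-1}&\text{in \ref{Dd}.}\end{cases}
\end{equation}
In both cases $0<\theta_n<\kappa$ and $p<\cfs\la1$.

The sequences printed in \cite[Section 6]{FW}, which we denote $\pfs\la n$, are defined by the same clauses, except that \ref{Dd} begins with $\pfs\la0=p$.
They do not satisfy \ref{B2}.

\begin{example}\label{exBach}
Let $\Theta$ be $\vt$ or $\sigma$, and put $\la=\Theta(\Om^\om)$ and $\eta=\Theta(\Om^2)$.
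Since $\om=\vt(1)=\sigma(\Om)$, we have $p_\la=p_\eta=0$ and $\pfs\om1=1$.
Therefore $\pfs\la1=\Theta(\Om)<\eta<\la$.
However, $\pfs\eta1=\Theta(\Om^2[0])=\Theta(0)=1<\pfs\la1$.
With Definition~\ref{defFS} we get $\cfs\eta1=\Theta(\Om)$ instead.
\end{example}

We need one more fact: ordinals of high level are passed at the first step.
A statement of this kind is also used in \cite[Section 6]{FW}.

\begin{lemma}\label{lemHigh}
Let $\la<\Lambda$ be a limit, and let $\mu\in\X\cap\la$ satisfy $\ell(\mu)\geq\al_\la$.
Then $\mu\leq\cfs\la1$, and the inequality is strict if $\la$ is critical.
\end{lemma}

\begin{proof}
Strictness is automatic, since $\ell(\cfs\la1)<\al$ for critical $\la$.
We prove the inequality by induction on $\la$.
In clause \ref{Da}, $\mu$ is principal, so $\mu\leq\ga\leq\cfs\la1$.
If $p>0$, then $\mu\leq p\leq\cfs\la1$ by Lemma~\ref{lemGap}.

In the remaining case $\la=\Theta(\al)$ is critical and $\al\notin{\rm FIX}$.
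Then $\ell(\mu)>\al$, so $\mu\leq\al^*$ by \eqref{eqDown}.
As $\al[1]^*<\cfs\la1$, we are done if $\al^*\leq\al[1]^*+1$.
Otherwise $\al[1]^*<\al^*=\tau$ by Lemma~\ref{lemOm}(\ref{itStar}).
Since $\al\notin{\rm FIX}$, either $\tau\notin\X$ or $\ell(\tau)\leq\al$.
Either way $\mu<\tau$ and $\ell(\mu)\geq\al_\tau$, so by induction $\mu\leq\cfs\tau1=\theta_1<\cfs\la1$.
\end{proof}

\section{The Bachmann property}\label{secBach}

\begin{theorem}\label{thmBach}
If $n>0$ and $\cfs\la n<\eta<\la<\Lambda$, then $\cfs\la n\leq\cfs\eta1$.
\end{theorem}

\begin{proof}
We use induction on $\eta$.
The hypothesis forces $\la$ to be a limit, and we may assume that $\eta$ is a limit too.
\begin{Cases}
\item ($\la$ is not critical).
In clause \ref{Da}, $\eta=\ga+\eta'$ in Cantor normal form with $\cfs\de n<\eta'<\de$.
Since $\eta'<\eta$, the induction hypothesis and \ref{C1} give the claim.
In clause \ref{Db}, $\eta=p\cdot n+\eta'$ in Cantor normal form with $\eta'>0$, so $\cfs\eta1\geq p\cdot n$.

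\item ($\la$ is critical).
Put $\be=\al_\eta$.
If $\ell(\cfs\la n)\geq\be$, then Lemma~\ref{lemHigh} for $\eta$ gives the claim, so assume otherwise; in particular, $\eta$ is critical.
Since $\cfs\la1<\eta<\la$, Lemma~\ref{lemHigh} for $\la$ gives $\ell(\eta)<\al$.
Thus
\[\al[\theta_n]\leq\ell(\cfs\la n)<\be\leq\ell(\eta)<\al.\]
By Lemma~\ref{lemLeast}(\ref{itLeast}), it suffices to show that $\cfs\eta1>q$ and $\al[\theta_n]\leq\ell(\cfs\eta1)<\al$.

The first condition is trivial for $q=0$.
Otherwise $q=p<\eta$ and $\ell(p)\geq\al>\be$, so it follows from Lemma~\ref{lemHigh} for $\eta$.

For the second, let $\rho=\tau(\be)$.
Applying \eqref{eqTheta} to $\eta$, we have $\be[\theta']\leq\ell(\cfs\eta1)<\be$ for some $\theta'>0$, where $\theta'=\cfs\rho1$ if $\rho<\Om$.
So we need $\al[\theta_n]\leq\be[\theta']$.
This is clear in the first alternative of Lemma~\ref{lemNest}.
In the second, $\theta_n<\rho<\tau$, and what we need is $\theta_n\leq\cfs\rho1$.
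Here $\rho\leq\be^*<\eta$, and so
\[\theta_n<\rho<\kappa.\]
If $\theta_n=\cfs\kappa m$ with $m>0$, the induction hypothesis for $\rho$ applies.
By \eqref{eqTheta}, this leaves only clause \ref{Dd} with $\theta_n=\max\{1,p\}$.
Certainly $1\leq\cfs\rho1$.
If $p>0$, then $p<\rho<\la$ implies $\al_\rho<\al\leq\ell(p)$ by Lemma~\ref{lemGap}, whence $p\leq\cfs\rho1$ by Lemma~\ref{lemHigh}.\qedhere
\end{Cases}
\end{proof}

\section{Ranks and regularity}\label{secReg}

Regularity depends on very little information about the norm, which we now isolate.

\begin{definition}
A {\em rank} for $\Theta$ is a function $d\colon\Lambda\to\mathbb N$ such that:
\begin{enumerate}
\item $d(c)<d(\eta)$ whenever $\eta\in\X$ and $c\in\C(\ell(\eta))$;
\item if $\Theta=\vt$, then $d(\ga),d(\de)<d(\ga+\de)$ whenever $\ga,\de>0$ and $\ga+\de$ is in Cantor normal form.
\end{enumerate}
\end{definition}

Since $0$ is always a coefficient, $d(\eta)>0$ for $\eta>0$.
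For $\vt$ it follows that $\eta$ has at most $d(\eta)$ summands, each of rank at most $d(\eta)$.

\begin{theorem}\label{thmReg}
Let $d$ be a rank and $\eta<\la<\Lambda$.
Then $\eta\leq\cfs\la{d(\eta)}$, and the inequality is strict if $\la$ is critical.
\end{theorem}

\begin{proof}
We use induction on $\eta$, and put $n=d(\eta)$.
We may assume that $\la$ is a limit.
Since $\cfs\la0>0$ for critical $\la$, we may also assume that $\eta>0$, so that $n>0$.
\begin{Cases}
\item ($\la$ is not critical).
In clause \ref{Da}, either $\eta\leq\ga$, or $\eta=\ga+\eta'$ in Cantor normal form with $0<\eta'<\de$, and then $\eta'\leq\cfs\de n$ by induction.
In clause \ref{Db}, $\eta$ has at most $n$ summands, each at most $p$.

\item ($\la$ is critical).
If $\eta\notin\X$, then by induction its summands lie below the principal number $\cfs\la n$, and so does $\eta$.
So let $\eta=\Theta(\zeta)$.
If $\zeta\geq\al$, apply Lemma~\ref{lemHigh}.

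Suppose that $\zeta<\al$.
Every $c\in\C(\zeta)$ satisfies $c<\eta$ and $d(c)<n$, so $c<\cfs\la{n-1}$ by induction.
If moreover $c<\tau$, then $c<\theta_n$: in clause \ref{Dd} this is what we have just shown, and in clause \ref{Dc} the induction hypothesis gives $c\leq\cfs\tau{n-1}<\theta_n$.
Thus $\zeta$ has no coefficient in $[\theta_n,\tau)$, and Lemma~\ref{lemOm}(\ref{itNormal},\ref{itCoeff}) yields $\zeta<\al[\theta_n]\leq\ell(\cfs\la n)$.
As $\zeta^*<\cfs\la n$, we conclude from \eqref{eqComp} that $\eta<\cfs\la n$.\qedhere
\end{Cases}
\end{proof}

\begin{corollary}\label{corReg}
If a norm is bounded below by a rank, then it forms a regular Bachmann system with the sequences of Definition~\ref{defFS}.
\end{corollary}

\begin{proof}
Theorem~\ref{thmReg} gives \ref{B3} and hence the convergence required in \ref{B1}, while \ref{B2} is Theorem~\ref{thmBach}.
\end{proof}

\section{Comparing $\vt$ and $\sigma$}\label{secCompare}

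In this section $\Theta=\sigma$.
We must show that $\sigma$ reaches the Bachmann-Howard ordinal.
We also need a rank which behaves well under addition, because terms for $\sigma$ can express $y+z$ as $\Om^0y+z$.
Both follow from a rough form of the computation of $\sigma$ below $\Om^2$ in \cite[Section 7]{FW}, which we read off from Lemma~\ref{lemLevel}.

Put $\pi_a=\om^{\om^a}$.
The {\em degree} of a limit $\eta$ is the largest $a$ with $\pi_a\mid\eta$; it depends only on the last summand of $\eta$.
Recall that $\pi_{a'}\pi_a=\pi_a$ for $a'<a$, and that $\pi_ar=r$ if and only if $\pi_{a+1}\mid r$.
So if $\eta=\pi_ar$ has degree $a$, then $0<r<\eta$, and $\pi_{a'}\eta=\eta$ for all $a'<a$.
If $\eta$ is an $\ve$-number then $a=\eta$ and $r=1$; otherwise $1+a<\eta$.
Let $D_a$ be the set of countable limits of degree $a$ which are not $\ve$-numbers.

\begin{lemma}\label{lemSigma}
Let $\eta<\Lambda$.
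If $\eta=\pi_ar\in D_a$, then $\ell(\eta)=\Om(1+a)+b$ for some $b$ with $b\leq r\leq b+2$.
If $\eta$ is an $\ve$-number, then $\ell(\eta)\geq\Om^2$.
\end{lemma}

\begin{proof}
For countable $s$, we have $\pi_as\notin D_a$ only if $s$ is $0$, $1$ or a limit.
Hence, for any countable $r$, the order type $b=\otp(D_a\cap\pi_ar)$ satisfies $b\leq r\leq b+2$, with $b=r$ if $r$ is a limit.
We prove the lemma by induction on $\eta$, with this value of $b$.

Let $\eta$ be a limit of degree $a$.
By Lemma~\ref{lemSmall} and the induction hypothesis, the levels below $\Om^2$ taken by ordinals below $\eta$ are precisely the $b'<\eta$ and the $\Om(1+a')+b'$ with $b'<\otp(D_{a'}\cap\eta)$.
For $a'<a$ this order type is $\eta$, since $\eta=\pi_{a'}\eta$.
So every $\zeta<\Om(1+a)$ with $\zeta^*<\eta$ is taken.
If $\eta$ is an $\ve$-number, this covers all $\zeta<\Om^2$ with $\zeta^*<\eta$.
Otherwise the next level not taken is $\Om(1+a)+b$, whose coefficients are below $\eta$.
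Now apply Lemma~\ref{lemLevel}.
\end{proof}

\begin{corollary}\label{corSame}
$\sigma(\ve_{\Om+1})=\vt(\ve_{\Om+1})$.
\end{corollary}

\begin{proof}
By induction, $\vt(\xi)$ is a $\sigma$-candidate for $\xi$, so $\sigma(\xi)\leq\vt(\xi)$.
Conversely, we show by induction on $\xi$ that if $\theta:=\sigma(\Om^2+\xi)<\Lambda$, then $\theta$ is a $\vt$-candidate for $\xi$.
By Lemmas~\ref{lemSmall} and \ref{lemSigma}, $\theta$ is an $\ve$-number, and clearly $\theta>\xi^*$.
If $\zeta<\xi$ and $\zeta^*<\theta$, then $(\Om^2+\zeta)^*\leq\max\{2,1+\zeta^*\}<\theta$, so that $\vt(\zeta)\leq\sigma(\Om^2+\zeta)<\theta$.
In particular, $\vt(\Om_n)\leq\sigma(\Om_n)$ for $n\geq2$.
\end{proof}

Thus $\Lambda$ is the same $\ve$-number for both functions.
Define $d_\sigma\colon\Lambda\to\mathbb N$ by $d_\sigma(0)=0$, $d_\sigma(\eta+1)=d_\sigma(\eta)+1$ and
\[
d_\sigma(\eta)=\begin{cases}
1+\max\{d_\sigma(1+a),d_\sigma(r)\}&\text{if $\eta=\pi_ar\in D_a$,}\\
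1+\max\{d_\sigma(c):c\in\C(\ell(\eta))\}&\text{if $\eta$ is an $\ve$-number.}
\end{cases}
\]

\begin{lemma}\label{lemRankSigma}
The function $d=d_\sigma$ is a rank for $\sigma$.
Moreover,
\[d(\eta)\leq3+\max\{d(c):c\in\C(\ell(\eta))\}\quad\text{and}\quad d(y+z)\leq d(y)+d(z)\]
for all $y,z<\Lambda$ and $0<\eta<\Lambda$.
\end{lemma}

\begin{proof}
The rank condition and the first inequality need proof only for $\eta=\pi_ar\in D_a$.
By Lemma~\ref{lemSigma}, the coefficients of $\ell(\eta)$ are then $0,1,1+a,b$, where $d(b)\leq d(r)\leq d(b)+2$ and $d(1)\leq d(r)$.
Both claims follow.

Let $y/\pi_a$ be the largest $u$ with $\pi_au\leq y$.
We claim that $d(y/\pi_a)\leq d(y)$, by induction on $y$.
This is clear for $y=0$, and a successor has the same quotient as its predecessor.
If $y=\pi_{a'}r$ is a limit of degree $a'$, then $d(r)\leq d(y)$, and $y/\pi_a$ equals $y$, $r$ or $r/\pi_a$ according as $a<a'$, $a=a'$ or $a>a'$.
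The claim follows.

We prove the second inequality by induction on $z$.
We may assume that $z=\pi_ar$ is a limit of degree $a$ and that $y+z>z$.
Then $y+z=\pi_a(y/\pi_a+r)$ has the same last summand as $z$ and is not principal, so it lies in $D_a$.
By the claim and the induction hypothesis for $r$,
\[d(y+z)\leq1+\max\{d(1+a),\,d(y)+d(r)\}.\]
For $z\in D_a$, this is at most $d(y)+d(z)$ by definition.
For an $\ve$-number $z$ it equals $1+\max\{d(z),d(y)+1\}$, which suffices because $d(y)\geq1$ and $d(z)\geq2$.
\end{proof}

\section{Notation systems and norms}\label{secNorms}

As in \cite{FW}, {\em terms} are built from $0$, $\Theta$ and the ternary operation $\Om^xy+z$, together with $+$ when $\Theta=\vt$.
They need not be in normal form.
The {\em length} $\|t\|$ of a term is its number of symbols, and $\|\xi\|$ is the least length of a term with value $\xi$.
Every $\eta<\Lambda$ is the value of a term, by Lemma~\ref{lemLevel} and induction.
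So we obtain norms $\|\cdot\|_\vt$ and $\|\cdot\|_\sigma$.

Adding two ordinals in base $\Om$ can only discard terms and merge one pair $\Om^eb+\Om^eb'$.
Multiplying on the left by $\Om^x$ replaces each term $\Om^eb$ by $\Om^{x+e}b$.
Therefore
\begin{equation}\label{eqCoeff}
\C(x+y)\cup\C(\Om^xy)\subseteq\{c+c':c\in\C(x),\ c'\in\C(y)\}.
\end{equation}
In particular, the value of any term has its coefficients below $\Lambda$.

\begin{lemma}\label{lemNormSigma}
$d_\sigma(\eta)<\|\eta\|_\sigma$ for all $\eta<\Lambda$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that $d_\sigma(c)<\|t\|$ for every coefficient $c$ of the value of $t$.
This is clear if $c=0$.
If $t$ is $\Om^{t_1}t_2+t_3$, then \eqref{eqCoeff} and Lemma~\ref{lemRankSigma} give the better bound $d_\sigma(c)\leq\sum_i(\|t_i\|-1)=\|t\|-4$.
Finally let $t$ be $\sigma(s)$, where $s$ has value $\zeta$, and let $c=\sigma(\zeta)$.
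If $\zeta<\Om$, then $d_\sigma(c)=d_\sigma(\zeta)+1\leq\|s\|$.
If $\zeta\geq\Om$, then $s$ is headed by the ternary operation, so the better bound and Lemma~\ref{lemRankSigma} give $d_\sigma(c)\leq3+\|s\|-4$.
\end{proof}

For $\vt$, let $N(\xi)$ be the least number of occurrences of $\vt$ in a term with value $\xi$.
Counts of this kind are a familiar choice of norm; see e.g.\ \cite{GW}.

\begin{lemma}\label{lemNormTheta}
The function $N$ is both a rank for $\vt$ and a norm.
Writing $\|\cdot\|$ for $\|\cdot\|_\vt$, we have for all $\eta<\Lambda$:
\begin{enumerate}
\item\label{itSum} If $\eta_1,\dots,\eta_k$ are the summands of $\eta$, then $N(\eta)=\sum_iN(\eta_i)$ and $\|\eta\|\geq\sum_i\|\eta_i\|$.
\item\label{itVt} If $\eta=\vt(\zeta)$, then $N(\eta)=N(\zeta)+1$ and $\|\eta\|=\|\zeta\|+1$.
\item\label{itExp} $N(\eta)\leq N(\om^\eta)\leq N(\eta)+1$ and $\|\eta\|\leq\|\om^\eta\|+2$.
\item\label{itLin} $N(\eta)<\|\eta\|\leq4N(\eta)+1$.
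\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqCoeff} and induction on $t$, every coefficient of the value of $t$ is a sum of values of disjoint subterms $\vt(s)$ of $t$.
Hence $N(c)\leq N(\zeta)$ for $c\in\C(\zeta)$.
Moreover, $\eta$ is its own coefficient and the values of $\vt$ are principal, so any term for $\eta$ contains disjoint subterms $\vt(s_i)$ with values $\eta_i$.
This gives item~\ref{itSum} and, since $\vt$ is injective, item~\ref{itVt}.
It follows that $N$ is a rank.

Item~\ref{itExp} is trivial if $\om^\eta=\eta$.
Otherwise, by Lemma~\ref{lemSmall}, $\om^\eta=\vt(\zeta)$ with $\zeta$ countable and $\eta\in\{\zeta,\zeta+1\}$.
Now use item~\ref{itVt}, together with $N(\zeta+1)=N(\zeta)+1$ and $\|\zeta+1\|\leq\|\zeta\|+3$.

For item~\ref{itLin}, the first inequality holds because every term contains $0$.
For the second we may assume that $\eta>0$.
Take a shortest term for $\eta$ among those with $n=N(\eta)$ occurrences of $\vt$.
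Its subterms without $\vt$ have value $0$, so they are the symbol $0$.
Each binary or ternary symbol has at least two arguments other than $0$, as otherwise the subterm it heads could be replaced by $0$ or by one of its arguments.
So there are fewer than $n$ such symbols, and fewer than $2n$ zeros.
Thus $\|\eta\|\leq4n$.
In particular, $N$ is a norm.
\end{proof}

\begin{example}\label{exNorm}
By Lemma~\ref{lemSmall}, $\om^{\ve_0+1}=\vt(\ve_0)$, which has norm $\|\ve_0\|_\vt+1$.
A term for $\ve_0+1$ contains disjoint subterms for $\ve_0$ and $1$, and at least one further symbol.
Hence $\|\ve_0+1\|_\vt=\|\ve_0\|_\vt+3=\|\om^{\ve_0+1}\|_\vt+2$, and the lower bound in \ref{C3} fails for $\|\cdot\|_\vt$.
\end{example}

We can now assemble the main theorem.
Subscripts indicate which theta function is used in Definition~\ref{defFS}.

\begin{theorem}\label{thmMain}
Let $\Lambda=\vt(\ve_{\Om+1})$.
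\begin{enumerate}
\item $(\Lambda,\cfs\cdot\cdot_\vt,\|\cdot\|_\vt)$ is a regular Bachmann system.
It satisfies the Cantorian conditions, with $a-2$ in place of $a$ as the lower bound in \ref{C3}.
With the smaller norm $N$, the system $(\Lambda,\cfs\cdot\cdot_\vt,N)$ is a regular Cantorian Bachmann system exactly as in Definition~\ref{defBS}.
\item $(\Lambda,\cfs\cdot\cdot_\sigma,\|\cdot\|_\sigma)$ is a regular Bachmann system.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{corSame}, all three systems are defined on $\Lambda$.
They are regular Bachmann systems by Corollary~\ref{corReg} and Lemmas~\ref{lemRankSigma}, \ref{lemNormSigma} and \ref{lemNormTheta}.
Conditions \ref{C1} and \ref{C2} were noted after Definition~\ref{defFS}.

Let $\eta=\om^{\al_1}+\dots+\om^{\al_k}$ and $a$ be as in \ref{C3}.
For the norm $N$, Lemma~\ref{lemNormTheta}(\ref{itSum},\ref{itExp}) gives $a\leq N(\eta)\leq a(a+1)$, and $N(\om^m)=N(\vt(m))=m+1$.
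For the norm $\|\cdot\|_\vt$, the same items give $a-2\leq\|\eta\|_\vt$.
The remaining inequalities follow from those for $N$ by Lemma~\ref{lemNormTheta}(\ref{itLin}).
In both cases we may take $h(x)=4(x+1)^2+1$.
\end{proof}

Finally, we return to the sequences as they are printed in \cite{FW}.

\begin{proposition}\label{propPrinted}
For both $\vt$ and $\sigma$ we have $\pfs\la n\leq\cfs\la n\leq\pfs\la{n+1}$.
The sequences $\pfs\cdot\cdot$ satisfy \ref{B1}, and they satisfy \ref{B3} for the length norm.
For $\vt$ they also satisfy \ref{C1} and \ref{C2}.
\end{proposition}

\begin{proof}
The inequalities, and the fact that $\pfs\la n$ increases strictly for limit $\la$, follow by induction on $\la$, since $F$ is strictly increasing.
In clause \ref{Dd} with $p=0$, apply the iterates of $F$ to $0<1\leq F(0)$.
For $d=N$ or $d=d_\sigma$ we have $d(\eta)<\|\eta\|$, so $\eta<\la$ implies $\eta\leq\cfs\la{d(\eta)}\leq\pfs\la{\|\eta\|}$.
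This gives \ref{B3} and convergence.
The clauses yielding \ref{C1} and \ref{C2} are unchanged.
\end{proof}

\section*{Concluding remarks}

The Bachmann property and regularity were obtained from two facts about levels: $\cfs\la n$ is the first ordinal above $q$ with level in $[\al[\theta_n],\al)$, and no level of at least $\al$ occurs between $\cfs\la1$ and $\la$.
Neither fact mentions terms, which enter only when a rank is compared with a norm.
Theorem~\ref{thmMain} supplies the hypotheses under which \cite{FW} applies the results of \cite{BCW} to Hardy functions, provided one uses the amended sequences and, for the Cantorian conditions, the norm $N$.
We have not revisited the comparison between the two Hardy hierarchies given in \cite{FW}.
It would be interesting to know whether a description like Lemma~\ref{lemLeast} also shortens the treatment of the stronger systems in \cite{Wilken}.

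\begin{thebibliography}{9}

\bibitem{Bachmann}
H.~Bachmann.
Die Normalfunktionen und das Problem der ausgezeichneten Folgen von Ordnungszahlen.
{\em Vierteljahrsschrift der Naturforschenden Gesellschaft in Z\"urich}, 95:115--147, 1950.
English translation by M.~Dowd, arXiv:1903.04609.

\bibitem{BuchholzOrd}
W.~Buchholz.
Ordinal notations and fundamental sequences.
Manuscript, 2003. Cited here through \cite{FW}.

\bibitem{BuchholzSurvey}
W.~Buchholz.
A survey on ordinal notations around the Bachmann-Howard ordinal.
In {\em Feferman on Foundations}. Springer, 2017.

\bibitem{BCW}
W.~Buchholz, A.~Cichon and A.~Weiermann.
A uniform approach to fundamental sequences and hierarchies.
{\em Mathematical Logic Quarterly}, 40:273--286, 1994.

\bibitem{FW}
D.~Fern\'andez-Duque and A.~Weiermann.
Fundamental sequences and fast-growing hierarchies for the Bachmann-Howard ordinal.
{\em Annals of Pure and Applied Logic}, 175:103455, 2024.
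Our references are to the text of arXiv:2203.07758.

\bibitem{GW}
O.~Gjetaj and A.~Weiermann.
Goodstein at the second threshold: an independence result for ${\sf ID}_2$.
arXiv:2604.00771, 2026.

\bibitem{RW}
M.~Rathjen and A.~Weiermann.
Proof-theoretic investigations on Kruskal's theorem.
{\em Annals of Pure and Applied Logic}, 60:49--88, 1993.

\bibitem{Schmidt}
D.~Schmidt.
Built-up systems of fundamental sequences and hierarchies of number-theoretic functions.
{\em Archiv f\"ur mathematische Logik und Grundlagenforschung}, 18:47--53, 1977.

\bibitem{Wilken}
G.~Wilken.
Fundamental sequences based on localization.
{\em Annals of Pure and Applied Logic}, article 103658, 2025. arXiv:2410.15953.

\end{thebibliography}

\end{document}
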